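# Hecke symmetries: Frobenius and Nichols properties at roots of unity

Claude

*Autonomous unpublished manuscript*

## Introduction

A Hecke symmetry on a finite-dimensional vector space $V$ over a field $\Bbbk$ is a solution $R$ of the braid equation with $(R-q)(R+1)=0$, where $q\ne0$. The spaces $\operatorname{Im}(R-q)$ and $\operatorname{Ker}(R-q)$ are the relations of two quadratic algebras $\mathbb S(V,R)$ and $\Lambda(V,R)$. A third algebra $\Upsilon(V,R)$ is the graded dual of $\Lambda(V^*,R^*)$ with the shuffle product. Antisymmetrization gives a homomorphism $\Lambda(V,R)\to\Upsilon(V,R)$. Its image is the Nichols algebra of the braiding $-q^{-1}R$.

Skryabin [22, Th. 2.8] proved that $\Lambda(V,R)$ is Frobenius whenever $\dim V>1$ and one of its components of positive degree is one-dimensional. This removed Gurevich's restriction [14] on $q$. The proof uses the Hecke relation, and [22] asks whether a similar statement holds for braided Hopf algebras in general. It does.

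**Theorem 1.1.** *A finite-dimensional connected graded braided Hopf algebra with one-dimensional top component is Frobenius, and its braiding is rigid.*

Theorem 1.2 then extends Skryabin's theorem to all pre-Nichols algebras of all braidings. The Frobenius property was known when rigidity is assumed [25]. For symmetric algebras in symmetric tensor categories, which are rigid by definition, see [7, Prop. 2.3.2].

The second problem left in [22] is Question 2.9: is $\Lambda(V,R)\cong\Upsilon(V,R)$ at roots of unity, under the hypothesis above? Our main result needs only finite dimension. Put $p=\operatorname{char}\Bbbk$.

**Theorem 5.1.** *Suppose that $\dim\Lambda(V,R)<\infty$. The homomorphism $\Lambda(V,R)\to\Upsilon(V,R)$ is*

(i) *injective if $p=0$, or $p>7$, or $p$ is odd and $q^2\ne-1$;*

(ii) *bijective if $p=0$, or $p>7$ and $q^2\ne-1$, or $p$ is odd and the order of $q$ is none of $3,4,6,8,12$.*

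This settles the question in characteristic $0$. We do not settle it in characteristic $2$ or for the values excluded in (ii).

Koszulness at roots of unity was proved in [21] under a "1-dimensional source condition" on all the Hecke algebra modules $V^{\otimes r}$. For odd orders we can replace that condition by finite dimension.

**Theorem 5.2.** *Suppose that $\dim\Lambda(V,R)<\infty$. Let $q$ have odd order $\ell>1$ with $p=0$ or $p>2\ell+1$, or let $q=1$ with $p$ odd. Then $\mathbb S(V,R)$ and $\Lambda(V,R)$ are Koszul, and the Hilbert series of $\Lambda(V,R)$ has only negative zeros.*

The proofs study tensor powers of $\Lambda(V,R)$ as modules over a quantum $GL_m$. We take their cohomology modulo certain tilting modules. If this cohomology is concentrated in degree $0$, it rules out primitive elements, and it also rules out zeros of the Hilbert series on a certain ray. Otherwise it forces many zeros on a circle, and Galois conjugation moves one of them to a forbidden ray. Since this last step is needed only when $p>0$, Theorem 5.1 in characteristic $0$ uses neither Proposition 2.3 nor anything in Section 4 after Proposition 4.1.

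The cohomology of Section 3 is modelled on the higher Verlinde categories of Benson, Etingof and Ostrik [5] and their variants [24], [19]. We construct what we need directly. The use of total positivity in Section 2 follows Phùng Hồ Hai [15].

## 1. The Frobenius property for arbitrary braidings

A braided bialgebra [25] is an algebra and coalgebra $H$ with a bijective solution $c$ of the braid equation. The operator $c$ commutes with the structure maps, and $\Delta$ is multiplicative when $H\otimes H$ is multiplied by means of $c$. Gradings must satisfy $c(H_i\otimes H_j)=H_j\otimes H_i$. In the connected graded case there is always an antipode $S$.

**Theorem 1.1.** *A finite-dimensional connected graded braided Hopf algebra $H$ with one-dimensional top component is Frobenius, and its braiding is rigid.*

*Proof.* Let $t$ span the top component, and let $\lambda(a)$ be the coefficient of $t$ in $a$. We have $c(t\otimes a)=\theta(a)\otimes t$ for a bijective operator $\theta$.

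We adapt the usual computation with integrals. Since $a\otimes1=\sum\Delta(a_1)(1\otimes Sa_2)$ and $tb=\varepsilon(b)t$ for all $b$, we get
$$\Delta(t)(a\otimes1)=\Delta(t)(1\otimes Sa).$$
Apply $\mathrm{id}\otimes\lambda$. On the left only the term $1\otimes t$ of $\Delta(t)$ contributes, so
$$\theta(a)=\sum t_1\,\lambda(t_2\,Sa).$$
The map $b\mapsto\sum t_1\lambda(t_2b)$ is therefore surjective, hence injective. Thus the form $\lambda(ab)$ is nondegenerate.

Choose a basis $x_i$ of $H$. Put $\beta_{ij}=\lambda(x_ix_j)$ and write $c(x_j\otimes a)=\sum_kC_{kj}(a)\otimes x_k$. The matrix $C$ over $\operatorname{End}H$ is invertible, and rigidity means that its transpose $C^t$ is invertible. Expand $c(x_ix_j\otimes a)$ using the compatibility of $c$ with the product, and take the coefficient of $t$ in the second factor. This gives
$$\sum_{k,l}C_{ki}\beta_{kl}C_{lj}=\beta_{ij}\theta .$$
Hence $C^t=\beta\theta C^{-1}\beta^{-1}$ is invertible. $\square$

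**Theorem 1.2.** *Let $H$ be a connected graded braided Hopf algebra generated by $H_1$, where $1<\dim H_1<\infty$. If $\dim H_n=1$ for some $n>0$, then $H_{n+1}=0$. Consequently $H$ is Frobenius with a rigid braiding.*

*Proof.* We modify the last part of the proof of [22, Th. 2.5]. The graded dual $K$ of $H$ is a braided bialgebra with $K_r\subset K_1^{\otimes r}$, and its coproduct is deconcatenation.

Suppose that $K_{n+1}\ne0$. This space lies in $(K_n\otimes K_1)\cap(K_1\otimes K_n)$. Hence $K_n$ and $K_{n+1}$ are spanned by $a^{\otimes n}$ and $a^{\otimes(n+1)}$ for some $a\in K_1$. For $u\in K_1$ the $(n,1)$ component of $\Delta(u\cdot a^{\otimes n})$ is
$$(u\cdot a^{\otimes(n-1)})\otimes a+c(u\otimes a^{\otimes n}).$$
This sum and its first term both lie in $K_n\otimes a$. So $c(K_1\otimes K_n)\subset K_n\otimes a$, which contradicts $\dim K_1>1$. $\square$

We will also need a factorization for bigraded bialgebras.

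**Lemma 1.3.** *Let $E=\bigoplus E_r^j$ be a braided bialgebra with finitely many components in an idempotent complete additive monoidal category, with $r\ge0$ and $E_0=E_0^0=\mathbf 1$. Assume that the braiding maps $E_a^i\otimes E_b^j$ to $E_b^j\otimes E_a^i$. Let $s$ be the largest, or the smallest, ratio $j/r$ with $r>0$ and $E_r^j\ne0$. Put $K=\bigoplus_rE_r^{sr}$.*

*Then $E\cong K\otimes Q$ as bigraded objects, for a direct summand $Q$ of $E$. If the braiding is involutive and $E$ is commutative and cocommutative, then $Q$ is a bialgebra with the same properties.*

*Proof.* If a sum of two occurring bidegrees lies on the line $j=sr$, then both lie on it. So the inclusion $i:K\to E$ and the projection $\pi:E\to K$ are bialgebra maps, and they commute with the braiding. They make $E$ a left Hopf module over $K$. The fundamental theorem on Hopf modules [25] gives $E\cong K\otimes Q$, where $Q$ is the image of the idempotent $(iS\pi)*\mathrm{id}$. In the commutative and cocommutative case this convolution product is a bialgebra endomorphism. $\square$

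## 2. Hecke symmetries as polynomial functors

We may assume that $\Bbbk$ is algebraically closed. Put $v=q^{-1}$ and $c=-q^{-1}R$, so that $(c-v)(c+1)=0$. Then
$$H:=\Lambda(V,R)=\mathbb T(V)/(\operatorname{Ker}(1+c))$$
is a braided Hopf algebra in which $V$ is primitive. Let $h(t)$ be its Hilbert series. The map $H\to\Upsilon(V,R)$ is injective exactly when $H$ is a Nichols algebra, that is, has no nonzero primitive elements of degree $>1$. It is surjective exactly when $\Lambda(V^*,R^*)$ is a Nichols algebra.

Let $\ell$ be the least positive integer with $1+v+\dots+v^{\ell-1}=0$. If there is none, the map is bijective by [22, Lemma 1.1], so we assume that $\ell$ exists. It is the order of $q$ if $q\ne1$, and it is $p$ if $q=1$. A *level* is a number $\ell p^a$ with $a\ge0$. When $p=0$ the only level is $\ell$.

Let $G_m$ be the quantum general linear group in Dipper–Donkin form. Its natural module $W$ has a basis $w_1,\dots,w_m$ and the braiding
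$$b(w_iw_i)=v\,w_iw_i,\qquad b(w_iw_j)=w_jw_i,\qquad b(w_jw_i)=v\,w_iw_j+(v-1)w_jw_i\quad(i<j).$$
Modules are finite-dimensional. We write $\chi_X$ for the character of $X$, and $\Gamma^r$, $\bigwedge^r$ for the divided and exterior powers of $W$. Put $\rho=(m-1,\dots,1,0)$. Besides the linkage principle we use the following standard facts.

**(A)** [12] The tilting modules are the summands of sums of tensor products of the $\bigwedge^r$ and $\det^{-1}$. Every module is isomorphic in the derived category to a bounded complex of tilting modules, compatibly with tensor products. Contravariant duality $X\mapsto X^\circ$ fixes the simple and the tilting modules.

**(B)** [12], [10] For each level $N$ there is an exact monoidal Frobenius twist $Y\mapsto Y^{[N]}$ from ordinary $GL_m$-modules to $G_m$-modules. The braiding of two twists is the usual flip. Suppose that $m\ge2$, $r>1$, and a nonzero module has only the weights $r\varepsilon_i$. Then, by Steinberg's tensor product theorem, $r$ is a level and all composition factors are $W^{[r]}$.

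**(C)** [9], [17, II.10.5], [3] The module $\mathrm{St}_N=\nabla((N-1)\rho)$ is tilting, with character $\prod_{i<j}(x_i^N-x_j^N)/(x_i-x_j)$. The functor $Y\mapsto\mathrm{St}_N\otimes Y^{[N]}$ is an equivalence onto a direct factor of the module category, the *Steinberg component*. It sends $\nabla(\mu)$ to $\nabla((N-1)\rho+N\mu)$, and it preserves and reflects tilting modules. By Kempf's vanishing theorem, $X\otimes\mathrm{St}_N$ is tilting when $X$ is polynomial of degree $\le N$. If $p=0$, it is tilting for all $X$.

**(D)** [2], [4], [13] Tilting modules and their decompositions lift to the quantum group at a primitive $N$th root of unity in characteristic $0$, for every level $N$. The theory in characteristic $0$ gives two consequences for a tilting module $T$.

First, $\chi_{\mathrm{St}_N}$ divides the character of each summand of $\mathrm{St}_N\otimes T$. Second, let $m\le N$ and put
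$$\Xi=\{\xi\in\mathbb C:\xi^N=(-1)^{m-1}\},\qquad J_0=\{\exp(\pi i(m+1-2k)/N):1\le k\le m\}.$$
Then $\chi_T(J_0)\ge0$. If this number is zero, then $\chi_T(J)=0$ for every $m$-element subset $J\subset\Xi$.

We also record an observation. The braiding of two tilting complexes is an isomorphism of double complexes. After an additive monoidal functor is applied, it preserves the common kernel of the two differentials, and this kernel represents the Künneth components. Hence
$$\text{the braiding interchanges the cohomological degrees of the two factors.}\tag{2.1}$$

Quantum polynomial functors [16] treat all $m$ at once. We write $X(m)$ for the $G_m$-module given by a functor $X$. The products $\Gamma^\alpha=\Gamma^{\alpha_1}\otimes\Gamma^{\alpha_2}\otimes\cdots$ are projective and represent the weight spaces. Restriction from $G_{m+m'}$ to $G_m\times G_{m'}$ gives an exact monoidal functor $\operatorname{Res}$ to bifunctors. It is right adjoint to the functor $\operatorname{Ten}$ which sends $Y\boxtimes Z$ to $Y\otimes Z$ [11, §3.2].

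Give $U=V\otimes W$ the braiding $b_U=v^{-1}c\otimes b$, and put
$$M=\mathbb T(U)/(\operatorname{Ker}(1+b_U)).$$
This is a braided Hopf algebra whose components $M_r$ are polynomial functors. It is a variant of the quantum hom-space algebras considered in [21].

**Lemma 2.1.** (i) *$M(1)=H$, and multiplication gives $\operatorname{Res}M\cong M\boxtimes M$. In particular, $\sum_r\chi_{M_r(m)}t^r=\prod_ih(x_it)$.*

(ii) *Primitive elements of $M_r(m)$ have only the weights $r\varepsilon_i$.*

(iii) *The braiding on $M_a(m)\otimes M_{a'}(m)$ is the braiding of $G_m$-modules composed with a sum of maps $f\otimes g$, where $f$ and $g$ are module endomorphisms.*

*Proof.* In weight $2\varepsilon_i$ the relations are those of $H$. In weight $\varepsilon_i+\varepsilon_j$ with $i<j$, direct calculation shows that they are
$$y\otimes w_jw_i=c(y)\otimes w_iw_j\qquad(y\in V^{\otimes2}).$$
So $M(m)$ is the braided tensor product of $m$ copies of $H$. This proves (i).

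Each copy of $H$ is a subbialgebra. Take a weight with two or more nonzero entries. Since $b(w_iw_j)=w_jw_i$ for $i<j$, the component of $\Delta$ which splits off the first nonzero entry is inverse to multiplication. This proves (ii).

Write the braiding $V^{\otimes a}\otimes V^{\otimes a'}\to V^{\otimes a'}\otimes V^{\otimes a}$ as the flip composed with $\sum f_k\otimes g_k$, using as few terms as possible. By the braid equation, $f_k$ and $g_k$ commute with the Hecke algebras acting on their factors. They therefore descend to $M_a$ and $M_{a'}$, which gives (iii). $\square$

Let $\mathcal D$ be the class of summands of sums of products $M_{a_1}\otimes\cdots\otimes M_{a_k}$ with $k\ge2$ and all $a_i>0$. Call a functor $X$ of degree $r$ *good* if, for $0<a<r$, the component $\operatorname{Res}_aX$ of bidegree $(a,r-a)$ is a summand of a sum of bifunctors $Y\boxtimes Z$ in which $Y,Z$ are products of components of $M$. By Lemma 2.1, $M_r$ and all members of $\mathcal D$ are good.

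**Lemma 2.2.** *For each good $X$ of degree $r$ there is an exact sequence*
$$0\to X'\to D\to X\to X''\to0$$
*in which $X'$ is good, $D\in\mathcal D$, and $X''$ has only the weights $r\varepsilon_i$.*

*Proof.* Take $D=\bigoplus_{0<a<r}\operatorname{Ten}\operatorname{Res}_aX$, mapped to $X$ by the counit. This map becomes a split epimorphism under each $\operatorname{Res}_a$. Hence $\operatorname{Res}_aX''=0$, and $\operatorname{Res}_aX'$ is a summand of $\operatorname{Res}_aD$. $\square$

From now on $H$ is finite-dimensional with top degree $n$, and we write $h(t)=\prod_{i=1}^n(1+x_it)$. By Lemma 2.1 the assignment $\Gamma^\alpha\mapsto\operatorname{Hom}(\Gamma^\alpha,M)^*$ is a monoidal functor on the $q$-Schur category. It kills $\Gamma^r$ for $r>n$. By Brundan's theorem [6, Th. 4], the additive Karoubi envelope of the quotient by these objects is monoidally equivalent to the category of polynomial tilting $G_n$-modules, with $\Gamma^r$ corresponding to $\bigwedge^r$. We obtain a monoidal functor $F$ from that category to vector spaces, with
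$$F(W)=V^*,\qquad F(v-b)=1+c^*,\qquad\dim F(T)=\chi_T(x_1,\dots,x_n).\tag{2.2}$$

**Proposition 2.3.** *For every sufficiently large level $N_1$ and every zero $z$ of $h$, the number $z^{N_1}$ is real, and all Galois conjugates of $|z|^{N_1}$ are positive.*

*Proof.* If $p=0$, take $N_1=\ell$. Otherwise take $N_1$ so large that no $(x_i/x_j)^{N_1}$ is a nontrivial root of unity of $p$-power order.

For an ordinary polynomial $GL_n$-module $Y$, apply $F$ to a tilting complex of $Y^{[N_1]}$, and let $\Psi(Y)$ be the cohomology. The functor $\Psi$ is monoidal. The Euler characteristic of $\Psi(Y)$ is $\chi_Y(x_1^{N_1},\dots,x_n^{N_1})$.

By (B) and (2.1), $\Psi$ sends the ordinary exterior algebra to a bialgebra as in the last part of Lemma 1.3. Repeated use of that lemma factors its Poincaré polynomial as $\prod_sP_s(ty^s)$, where $y$ records cohomological degree. Here $P_s\in\mathbb Z[t]$, $P_s(0)=1$, and $t^r$ occurs in $P_s$ only if $sr\in\mathbb Z$.

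Write $\prod_sP_s(t)=\prod_i(1+u_it)$. Then $\dim\Psi(T)=\chi_T(u)$ for all ordinary polynomial tilting modules $T$, since exterior powers generate their Grothendieck ring. If $p=0$, this shows that every Schur polynomial is nonnegative at $u$.

If $p>0$, the choice of $N_1$ gives $\Psi(\mathrm{St})$ a nonzero Euler characteristic for every ordinary Steinberg module $\mathrm{St}$. Hence $\chi_{\mathrm{St}}(u)>0$. Since $\nabla(\mu)\otimes\mathrm{St}$ is tilting for large $\mathrm{St}$, the Schur polynomials are again nonnegative at $u$.

By the Aissen–Schoenberg–Whitney theorem [1], all $u_i$ are positive. Thus each $P_s$ has only negative zeros. A nonconstant $P_s$ then has a nonzero linear term, so $s\in\mathbb Z$. Putting $y=-1$ gives
$$\prod_i(1+x_i^{N_1}t)=\prod_sP_s((-1)^st),$$
and both assertions follow. $\square$

## 3. Cohomology modulo tilting modules

Fix a level $N$ and write $N=eN_0$, where $N_0=1$ if $N=\ell$ and $N_0=N/p$ otherwise. Fix $m$ with $2\le m\le e$.

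If $N_0>1$, put $\mathrm{St}=\mathrm{St}_{N_0}$ and let $G'$ be the ordinary $GL_m$. If $N_0=1$, let $\mathrm{St}$ be trivial, put $G'=G_m$, and let $Y^{[1]}=Y$. Facts (C) and (D) remain true for $N_0$ with this convention.

Call an $m$-element set $J\subset\Xi$ *admissible* if its elements have distinct $N_0$th powers. Then $\chi_{\mathrm{St}}(J)\ne0$. The set $J_0$ is admissible. Put $d(T)=\chi_T(J_0)$. Let $\mathcal P$ consist of the indecomposable modules $P$ with $d(P)>0$ which are summands of $\mathrm{St}\otimes T$ for some tilting $T$.

**Lemma 3.1.** *The set $\mathcal P$ is finite up to isomorphism and powers of $\det$. For each $P\in\mathcal P$ there is a tilting $T$ such that $\mathrm{St}$ is a summand of $P\otimes T$.*

*Proof.* Write $T'(\mu)$ for the indecomposable tilting $G'$-modules. We first check that
$$\chi_{T'(\mu)}(J_0^{N_0})\ne0\quad\text{implies}\quad\mu_1-\mu_m\le e-m.\tag{3.1}$$
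If the inequality fails, $T'(\mu)$ is a summand of a product of $T'(\mu')$ with exterior powers and powers of $\det$, where $\mu'_1-\mu'_m=e-m+1$. By linkage, each Weyl factor $\nu$ of $T'(\mu')$ has two entries of $\nu+\rho$ congruent modulo $e$. Its character therefore vanishes at $J_0^{N_0}$. The nonnegativity in (D) now gives (3.1).

By (D) we have $\chi_P=\chi_{\mathrm{St}}f$ for a symmetric Laurent polynomial $f$. So $P$ has highest weight $(N_0-1)\rho+\nu+N_0\mu$, with $\mu$ dominant and $\nu$ in a finite set of dominant weights. It is a summand of $T(\nu)\otimes\mathrm{St}\otimes T'(\mu)^{[N_0]}$. Since $d(P)>0$, (3.1) bounds $\mu_1-\mu_m$. This proves finiteness.

The Steinberg component of $P\otimes T$ is $\mathrm{St}\otimes Y^{[N_0]}$ with $Y$ tilting. Weyl's formula gives
$$\chi_Y(x^{N_0})=N_0^{-m}\sum_\zeta(f\chi_T)(\zeta x),$$
where $\zeta$ runs over all $m$-tuples of $N_0$th roots of unity. Order $J_0$ as a tuple. For $\zeta\ne1$ the tuple $\zeta J_0$ is not a permutation of $J_0$. Tilting characters span all symmetric Laurent polynomials, and $f(J_0)\ne0$. So we can choose $T$ with $\chi_Y(J_0^{N_0})\ne0$.

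By (3.1), $Y$ has a summand $Y_0$ in the fundamental alcove. It has nonzero quantum dimension in $\Bbbk$, so the trivial module is a summand of $Y_0\otimes Y_0^*$. Tensoring $P\otimes T$ with the tilting module $\mathrm{St}^*\otimes\mathrm{St}\otimes(Y_0^*)^{[N_0]}$ now produces the summand $\mathrm{St}\otimes\mathrm{St}^*\otimes\mathrm{St}$, and hence $\mathrm{St}$. $\square$

A morphism $f$ of tilting modules is the direct sum of an isomorphism and a morphism in the radical. Let $\operatorname{rk}f$ be the value of $d$ on the source of that isomorphism. Rank is additive on direct sums, and $\operatorname{rk}(T\otimes f)\ge d(T)\operatorname{rk}f$. The morphisms $f$ with $\operatorname{rk}(T\otimes f)=0$ for all tilting $T$ form a tensor ideal $\mathcal I$, of the kind studied in [8]. The objects killed by $\mathcal I$ are exactly those with $d=0$.

**Lemma 3.2.** *If $P\in\mathcal P$, then every morphism $f\otimes P$ is, modulo $\mathcal I$, the direct sum of an isomorphism and zero.*

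*Proof.* We adapt a Perron–Frobenius argument from [18]. Consider the real vector space with basis $\mathcal P$ modulo powers of $\det$. Tilting modules act on it by commuting nonnegative matrices, if summands with $d=0$ are discarded. The matrix of $\bigoplus_r\bigwedge^r$ is irreducible by Lemma 3.1. So there is a common eigenvector $\sum a_PP$ with all $a_P>0$. Applying $d$ shows that $T$ has eigenvalue $d(T)$. Hence
$$\sum_Pa_P\operatorname{rk}(T\otimes P\otimes f)=d(T)\sum_Pa_P\operatorname{rk}(P\otimes f).$$
Each term on the left is at least the corresponding term on the right, so they are equal. It follows that the radical summand of $P\otimes f$ lies in $\mathcal I$. $\square$

Let $\overline{\mathcal P}$ be the additive category generated by $\mathcal P$ modulo $\mathcal I$. Replace a module $X$ by a tilting complex. For $Z\in\overline{\mathcal P}$ the complex $X\otimes Z$ splits, by Lemma 3.2. We can therefore define additive endofunctors of $\overline{\mathcal P}$ by
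$$\mathbf H^j(X)(Z)=H^j(X\otimes Z).$$
Short exact sequences of modules give long exact sequences, which split on each $Z$. Splitting also gives the Künneth formula
$$\mathbf H^*(X\otimes Y)\cong\mathbf H^*(X)\circ\mathbf H^*(Y).$$
The object $\mathbf H^j(X)(Z)$ is the $j$th term of the minimal tilting complex of $X\otimes Z$, without its summands with $d=0$. So $\mathbf H^j(X^\circ)$ and $\mathbf H^{-j}(X)$ vanish together. We call $X$ *pure* if $\mathbf H^j(X)=0$ for $j\ne0$.

Let $B$ be one of the functors $\mathbf H^j(X)$, or the image of an induced map between them. The braiding gives
$$B(Z)\otimes Z'\cong B(Z\otimes Z')\cong B(Z')\otimes Z.$$
For admissible $J$ there is thus a number $\delta_J(B)$ with
$$\chi_{B(Z)}(J)=\delta_J(B)\,\chi_Z(J)\qquad\text{for all }Z\in\overline{\mathcal P}.$$
These values are well defined by (D). Put $\delta=\delta_{J_0}$, which is positive on nonzero functors. Taking $Z\in\mathcal P$ with $|\chi_Z(J)|/d(Z)$ maximal shows that $|\delta_J(B)|\le\delta(B)$.

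Call $B$ *scalar* if $\delta_J(B)=\delta(B)$ for all admissible $J$. The numbers $\delta_J$ are additive and multiplicative. Together with the last inequality, this shows that scalar functors are closed under composition, and under extensions and subquotients in our exact sequences.

**Lemma 3.3.** (i) *Polynomial modules of degree $<N$ are pure.*

(ii) *If $X$ is polynomial of degree $N$, then $\mathbf H^j(X)=0$ for $|j|\ge m$. Moreover, $\mathbf H^{\pm(m-1)}(W^{[N]})\ne0$.*

(iii) *For each level $r\ge N$ all $\mathbf H^j(W^{[r]})$ are scalar.*

*Proof.* (i) If $r\le N_0$, then $\Gamma^r\otimes\mathrm{St}$ is tilting, so $\Gamma^r$ is pure. If $N_0<r<N$, then $r$ is not a level, and some Gaussian binomial coefficient $\binom ra_v$ with $0<a<r$ is nonzero. Then $\Gamma^r$ is a summand of $\Gamma^a\otimes\Gamma^{r-a}$, and is pure by induction. Finite projective resolutions over the Schur algebra give $\mathbf H^j(X)=0$ for $j>0$. Duality gives the rest.

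(ii) Use the exact Koszul complex
$$0\to\Gamma^N\to\Gamma^{N-1}\otimes\textstyle\bigwedge^1\to\cdots\to\Gamma^{N-m}\otimes\bigwedge^m\to0.$$
All terms after $\Gamma^N$ are pure. Weyl's formula gives $\chi_{\Gamma^a}(J_0)=0$ for $N-m<a<N$, and $\chi_{\Gamma^{N-m}}(J_0)=1$. Hence $\mathbf H^j(\Gamma^N)\ne0$ exactly for $j=m-1$. Projective resolutions and duality give the vanishing statement.

The kernel $X_0$ of $\Gamma^N\to W^{[N]}$ has no weight $N\varepsilon_i$. So it is a quotient of a sum of pure modules $\Gamma^\alpha$, and $\mathbf H^{m-1}(X_0)=0$ by the vanishing just proved. Thus $\mathbf H^{m-1}(\Gamma^N)$ embeds in $\mathbf H^{m-1}(W^{[N]})$. Duality handles the negative degree.

(iii) Write $W^{[r]}=Y^{[N_0]}$ for a simple $G'$-module $Y$. By (C), $\mathbf H^j(W^{[r]})(\mathrm{St})$ has the form $\mathrm{St}\otimes Y_j^{[N_0]}$, with $Y_j$ tilting and in the block of $Y$. The weights $\nu$ of this block satisfy $\nu+\rho=w\rho+e\kappa$, where $w$ is a permutation and the entries of $\kappa$ sum to $r/N$. The Weyl character of $\nu$ takes the value $\operatorname{sgn}(w)(-1)^{(m-1)r/N}$ at $J^{N_0}$. This value does not depend on $J$. $\square$

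## 4. The zeros of the Hilbert series

Let $N\ge3$ be a level and let $2\le m\le e$. We say that the pair $(m,N)$ is *pure* if the module $M(m)$ is pure in the sense of Section 3.

The quadratic presentation of $M$ gives an exact sequence $0\to Y\to P_1\to P_0\to M_N\to0$. Here $P_0$ and $P_1$ are sums of products of modules of degree at most $2$, so they are pure. Thus $\mathbf H^j(M_N)\cong\mathbf H^{j+2}(Y)$ for $j>0$, and Lemma 3.3(ii) yields
$$\mathbf H^j(M_N(m))=0\qquad\text{for }j>0,\ m\le3.\tag{4.1}$$
This does not use the finite dimension of $H$.

Write $\mu_k$ for the group of complex $k$th roots of unity.

**Proposition 4.1.** *If $(m,N)$ is pure, then $h$ has no zero of argument $(m-1)\pi/N$.*

*If it is not pure, there is a coset $C$ of $\mu_N$ in $\mathbb C^\times$ with the following property: in each coset of $\mu_N$ contained in $C$, the points where $h\ne0$ meet at most $m-1$ cosets of $\mu_{N_0}$. If in addition $m\le3$, then $p>0$, and a coset of $\mu_{pN}$ can be taken for $C$.*

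*Proof.* By Lemma 2.1, for admissible $J$ we have
$$\prod_{\xi\in J}h(\xi t)=\sum_{r,j}(-1)^j\,\delta_J(\mathbf H^j(M_r))\,t^r.$$
In the pure case this polynomial has nonnegative coefficients for $J=J_0$. It then has no positive zeros, which proves the first assertion.

Suppose that the pair is not pure. By Lemma 2.1(iii) and (2.1), Lemma 1.3 applies to $E=\mathbf H^*(M(m))$ in the category of endofunctors of $\overline{\mathcal P}$.

First, $E$ has a component of positive cohomological degree. Otherwise apply Lemma 1.3 with the smallest ratio $s<0$. The part of $K\circ Q$ of largest internal degree then lies in negative cohomological degrees. But that part is $\mathbf H^*(M_{mn}(m))$, and $M_{mn}(m)$ is a sum of copies of $\det^n$, hence pure. This is a contradiction.

Now take the largest ratio $s>0$, and put $K_r=\mathbf H^{sr}(M_r)$. Call $r>0$ *allowed* if it is a multiple of a level $\ge N$, where for $m\le3$ we require a level $>N$. We claim that $K_r$ is scalar, and that it vanishes unless $r$ is allowed.

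We use induction on $r$. For $r<N$, and for $r=N$ when $m\le3$, the claim follows from Lemma 3.3(i) and (4.1). For the other values of $r$ we prove more: the same two assertions hold for $\mathbf H^j(X)$ whenever $X$ is good of degree $r$ and $j\ge sr$.

They hold for $D\in\mathcal D$ by the Künneth formula and the induction hypothesis. They hold for the functor $X''$ of Lemma 2.2 by (B) and Lemma 3.3(iii). By the long exact sequences, $\mathbf H^j(X)$ is built from subquotients of $\mathbf H^j(D)$, $\mathbf H^j(X'')$ and $\mathbf H^{j+1}(X')$. Tilting complexes in degree $r$ have bounded length, so descending induction on $j$ proves the claim.

Since $K\ne\mathbf 1$, some $r$ is allowed. So $p>0$ when $m\le3$. Evaluate $E\cong K\circ Q$ on $\mathrm{St}$ and take Euler characteristics at $J$. We find that the nonconstant polynomial
$$g(t)=\sum_r(-1)^{sr}\delta(K_r)t^r$$
divides $\prod_{\xi\in J}h(\xi t)$ for every admissible $J$. It is a polynomial in $t^N$, and in $t^{pN}$ if $m\le3$.

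Let $t_0$ be a zero of $g$. Take $C=t_0\Xi$, or $C=t_0\Xi\mu_{pN}$ if $m\le3$. Any $m$ points of $C$ in one coset of $\mu_N$ and in distinct cosets of $\mu_{N_0}$ form a set $t_1J$ with $g(t_1)=0$ and $J$ admissible. One of them is therefore a zero of $h$. $\square$

In particular, all pairs with $m\le3$ are pure when $p=0$.

Now let $p\ne2$, and fix a level $N_1$ as in Proposition 2.3. If $p>0$, we enlarge it as needed. Call a divisor $D$ of $2N_1$ *excluded* if $h$ has no zero of argument $2\pi/D$. Purity of $(k+1,N')$ excludes $2N'/k$ whenever this is an integer.

**Lemma 4.2.** *Let $\varrho$ be the absolute value of a zero of $h$, and put $T=\{\omega\in\mu_{2N_1}:h(\varrho\omega)\ne0\}$. There is $\epsilon\in\mu_\ell$ of $2$-power order such that $T\cup\epsilon T$ contains every root of unity of excluded order.*

*Proof.* Let $\Pi$ be the stabilizer of $T$ in $\mu_{2N_1}$. Consider the group of those $\eta\in\mu_{N_1}$ with $\eta^2\in\Pi$, and let $\epsilon$ generate its Sylow $2$-subgroup. This group lies in $\Pi\cup\epsilon\Pi$. Since $N_1/\ell$ is odd, $\epsilon\in\mu_\ell$.

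Let $\omega$ have excluded order $D$, and choose a Galois automorphism $\sigma$ with $\sigma(\omega)=\exp(2\pi i/D)$. By Proposition 2.3, $\sigma(\varrho)=\varrho'\eta$ with $\varrho'>0$ and $\eta\in\mu_{N_1}$. Since $h\in\mathbb Z[t]$, the set defined like $T$ for $\varrho'$ is $T'=\eta\,\sigma(T)$. Both $T'$ and $\sigma(T)$ are stable under inversion, so $\eta^2\in\Pi$. Finally, $\sigma(\omega)\in T'$ because $D$ is excluded. Hence $\omega\in\sigma^{-1}(\eta)T\subset T\cup\epsilon T$. $\square$

**Proposition 4.3.** *Let $p$ be odd.*

(i) *The pair $(m,N)$ is pure if $e=p$ and $m\le3$. It is also pure if $N>\ell$ and $m\le p-1$.*

(ii) *Let $\ell\ge3$ and $\ell\ne p$. Then $(2,\ell)$ is pure if $\ell\ne4$ or $p>7$. The pair $(3,\ell)$ is pure if $\ell\notin\{3,4,6,8,12\}$, or if $p>7$ and $\ell\ne4$.*

*Proof.* Suppose that a pair $(m,N)$ is not pure. The coset $C$ of Proposition 4.1 contains a zero of $h$. So $C=\varrho C_0$ with $C_0\subset\mu_{2N_1}$. Take $T$ and $\epsilon$ from Lemma 4.2. Choose $\omega\in C_0$ which generates the group generated by $C_0$. Its order $D$ is $N'$ or $2N'$ for a level $N'\ge N$, and $N'>N$ if $m\le3$.

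(i) First let $m\le3$. Large levels give pure pairs by Lemma 3.3(i), so we use descending induction on $N$. Then $D$ is excluded.

The set $\omega\mu_N$ consists of $p$ cosets of $\mu_{N_0}$. Each of them contains an element of order $D$, obtained by multiplying $\omega$ by an element of $p$-power order in $\mu_N$. Also $\epsilon\in\mu_{N_0}$, since either $\ell$ divides $N_0$ or $\ell=p$ is odd. By Lemma 4.2, $T$ meets all $p$ cosets. This contradicts Proposition 4.1, as $p\ge m$.

Next let $N>\ell$ and $4\le m\le p-1$. The order $D$ is excluded by what has just been proved. At least $p-1$ of the $p$ cosets contain an element of order $D$, and we get the same contradiction.

(ii) Here $N_0=1$, and $D$ is excluded by (i). The set $T$ has at most $m-1$ points in $\omega\mu_\ell$. Let $\ell'$ be the odd part of $\ell$. The set $\omega\mu_\ell$ contains at least $\varphi(\ell)$ elements of order $D$. They meet at least $\varphi(\ell')$ cosets of the Sylow $2$-subgroup of $\mu_\ell$. Lemma 4.2 therefore gives
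$$\varphi(\ell')\le m-1,\qquad\varphi(\ell)\le2(m-1).$$
For $m=2$ this leaves only $\ell=4$. For $m=3$ it leaves $\ell\in\{3,4,6,8,12\}$.

If $p>7$, then (i) applies to the pairs $(k+1,N')$ with $k\le6$. So $D/2$ and $D/3$ are excluded as well, when they are integers. The number of elements of orders $D$, $D/2$, $D/3$ in $\omega\mu_\ell$ is at least $3$ for $\ell=3,4$, and at least $5$ for $\ell=6,8,12$. On the other hand, $T\cup\epsilon T$ has at most $m-1$ points there for $\ell=3$, and at most $2(m-1)$ in general. Only $(m,\ell)=(3,4)$ survives. $\square$

## 5. The Nichols and Koszul properties

**Theorem 5.1.** *Suppose that $\dim\Lambda(V,R)<\infty$. The homomorphism $\Lambda(V,R)\to\Upsilon(V,R)$ is*

(i) *injective if $p=0$, or $p>7$, or $p$ is odd and $q^2\ne-1$;*

(ii) *bijective if $p=0$, or $p>7$ and $q^2\ne-1$, or $p$ is odd and the order of $q$ is none of $3,4,6,8,12$.*

*Proof.* By Propositions 4.1 and 4.3, $(2,N)$ is pure for all levels $N\ge3$ under the hypotheses of (i). Under those of (ii), so is $(3,N)$.

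(i) Suppose that $H$ has a nonzero primitive element of degree $N>1$. The definition of $H$ gives $N\ne2$. By Lemma 2.1(ii) and (B), $N$ is a level and $M_N(2)$ has a submodule $W^{[N]}$. The quotient has $\mathbf H^{-2}=0$ by Lemma 3.3(ii). So the nonzero functor $\mathbf H^{-1}(W^{[N]})$ embeds in $\mathbf H^{-1}(M_N(2))$. This contradicts purity.

(ii) Take $m=3$, and let $M'$ be constructed like $M$ from $(V^*,R^*)$. By (i) and Lemma 2.1(ii), $M$ is the Nichols algebra of $V\otimes W$, that is, the image of the quantum symmetrizers. The braiding $b$ is self-adjoint for contravariant duality. Hence $M^\circ$ is the Nichols algebra of $V^*\otimes W$, which is a quotient of $M'$.

Suppose that $M'\to M^\circ$ is not injective. Let $X$ be the nonzero component of its kernel of least degree $N$. It consists of primitive elements. So $N\ge3$ is a level, and all composition factors of $X$ are $W^{[N]}$. By Lemma 3.3(ii), $\mathbf H^2(X)$ maps onto $\mathbf H^2(W^{[N]})\ne0$. But in the exact sequence
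$$\mathbf H^1(M_N^\circ)\to\mathbf H^2(X)\to\mathbf H^2(M'_N)$$
the first term vanishes by purity, and the last vanishes by (4.1) applied to $M'$. This contradiction shows that $\Lambda(V^*,R^*)$ is a Nichols algebra, as required. $\square$

**Remark.** Question 2.9 of [22] allows either $\Lambda(V,R)$ or $\Upsilon(V,R)$ to be the finite-dimensional algebra. In the second case apply Theorem 5.1 to $R^*$ and transpose. In particular, the three equivalent conditions of [22, Prop. 2.6] always hold under the hypotheses on $p$ and $q$ in (i).

**Theorem 5.2.** *Suppose that $\dim\Lambda(V,R)<\infty$. Let $q$ have odd order $\ell>1$ with $p=0$ or $p>2\ell+1$, or let $q=1$ with $p$ odd. Then $\mathbb S(V,R)$ and $\Lambda(V,R)$ are Koszul, and the Hilbert series of $\Lambda(V,R)$ has only negative zeros.*

*Proof.* Here $\ell$ is odd, so $\epsilon=1$ in Lemma 4.2. Thus the order of $z/|z|$ is not excluded for any zero $z$ of $h$. Let $D$ be the largest of these orders. There are no positive zeros, so it suffices to prove $D=2$ for the last assertion.

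If $q=1$, all levels and their doubles are excluded by Proposition 4.3, and $D=2$.

Now let $q\ne1$. If $p>0$, an order divisible by $p$ has the form $2N'/k$ with $N'>\ell$ and $k\le2\ell\le p-2$. Such an order is excluded. Hence all the orders divide $2\ell$, and we write $D=2\ell/k$.

Suppose that $D>2$. Purity of $(2,\ell)$ and $(3,\ell)$ gives $k\ge3$. It follows that $\ell\ge9$, $k\le\ell-3$ and $D<\ell$. Since $D$ is not excluded, $(k+1,\ell)$ is not pure. Proposition 4.1 gives a coset $\pm\varrho\mu_\ell$ with at most $k$ points where $h\ne0$.

This coset has at least $k-1$ points whose arguments have absolute value less than $k\pi/\ell$. It has two further points with arguments $\pm(\ell-1)\pi/\ell$ or $\pm(\ell-2)\pi/\ell$. Each of these $k+1$ points is either positive or is $\varrho$ times a root of unity of order greater than $D$. So none is a zero of $h$, a contradiction. Thus $D=2$ and all $x_i$ are positive.

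Given a polynomial $G_n$-module $X$, choose by (C) a level $N$ such that $X\otimes\mathrm{St}_N$ is tilting. By (2.2), $F(\mathrm{St}_N)\ne0$. The Künneth formula now shows that $F$ sends a tilting complex of $X$ to a complex with cohomology only in degree $0$. So $F$ extends to an exact monoidal functor on all polynomial modules.

The quantum symmetric algebra of $W$ is Koszul. Equivalently, the shifts of its relation space $\operatorname{Im}(v-b)$ generate a distributive lattice in each $W^{\otimes r}$ [20]. Exact functors preserve sums and intersections of subobjects. By (2.2), the algebra $\mathbb S(V^*,R^*)$ is therefore Koszul, and so is its quadratic dual $\Lambda(V,R)$. Finally, $\Lambda(V^*,R^*)$ is finite-dimensional by Theorem 5.1, so the same argument applies to $R^*$. $\square$

**Remark.** If the top component of $\Lambda(V,R)$ in Theorem 5.2 is one-dimensional, then $\mathbb S(V,R)^!=\Lambda(V^*,R^*)$ is Frobenius. By [23, Prop. 5.10], $\mathbb S(V,R)$ is then Gorenstein of global dimension $n$. In [21, Th. 4.5] this was obtained under the trivial source condition.

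## References

1. M. Aissen, I. J. Schoenberg and A. M. Whitney, *On the generating functions of totally positive sequences I*, J. Analyse Math. **2** (1952), 93–103.
2. H. H. Andersen, *Tilting modules for algebraic groups*, in "Algebraic Groups and their Representations", Kluwer, 1998.
3. H. H. Andersen, *The Steinberg linkage class for a reductive algebraic group*, arXiv:1706.00590.
4. H. H. Andersen and J. Paradowski, *Fusion categories arising from semisimple Lie algebras*, Comm. Math. Phys. **169** (1995), 563–588.
5. D. Benson, P. Etingof and V. Ostrik, *New incompressible symmetric tensor categories in positive characteristic*, arXiv:2003.10499.
6. J. Brundan, *The $q$-Schur category and polynomial tilting modules for quantum $GL_n$*, arXiv:2407.07228.
7. K. Coulembier, P. Etingof and J. Newton, *Finite symmetric algebras in tensor categories and Verlinde categories of algebraic groups*, arXiv:2502.10598.
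8. K. Coulembier, P. Etingof and V. Ostrik, *Tensor ideals of abelian type and quantum groups*, arXiv:2511.08859.
9. A. Cox, *The blocks of the $q$-Schur algebra*, J. Algebra **207** (1998), 306–325.
10. T. Deturck, *Ext-group in the category of quantum polynomial functors via the quantum Frobenius twist*, arXiv:2506.05827.
11. T. Deturck, *Cohomology of $GL_d(\mathbb F)$ in non-defining characteristic via the quantum Schur algebra*, arXiv:2606.20211.
12. S. Donkin, *The $q$-Schur Algebra*, Cambridge Univ. Press, 1998.
13. F. M. Goodman and H. Wenzl, *Littlewood–Richardson coefficients for Hecke algebras at roots of unity*, Adv. Math. **82** (1990), 244–265.
14. D. I. Gurevich, *Algebraic aspects of the quantum Yang–Baxter equation*, Leningrad Math. J. **2** (1991), 801–828.
15. P. H. Hai, *Poincaré series of quantum spaces associated to Hecke operators*, Acta Math. Vietnam. **24** (1999), 235–246.
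16. J. Hong and O. Yacobi, *Quantum polynomial functors*, arXiv:1504.01171.
17. J. C. Jantzen, *Representations of Algebraic Groups*, 2nd ed., Amer. Math. Soc., 2003.
18. T. Kildetoft, M. Mackaay, V. Mazorchuk and J. Zimmermann, *Simple transitive 2-representations of small quotients of Soergel bimodules*, Trans. Amer. Math. Soc. **371** (2019), 5551–5590.
19. J. Newton, *Higher Verlinde categories of reductive groups*, arXiv:2601.11084.
20. A. Polishchuk and L. Positselski, *Quadratic Algebras*, Amer. Math. Soc., 2005.
21. S. Skryabin, *On the graded algebras associated with Hecke symmetries*, J. Noncommut. Geom. **14** (2020), 937–986.
22. S. Skryabin, *Hecke symmetries: an overview of Frobenius properties*, arXiv:2111.14169.
23. S. P. Smith, *Some finite dimensional algebras related to elliptic curves*, in "Representation Theory of Algebras and Related Topics", Amer. Math. Soc., 1996, 315–348.
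24. L. Sutton, D. Tubbenhauer, P. Wedrich and J. Zhu, *SL2 tilting modules in the mixed case*, arXiv:2105.07724.
25. M. Takeuchi, *Survey of braided Hopf algebras*, Contemp. Math. **267** (2000), 301–323.
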